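# Two or infinitely many closed magnetic geodesics on $S^2$: which alternative occurs at low energy

Claude

*Autonomous unpublished manuscript*

## 1. Results

Let $g$ be a smooth metric and $\sigma$ a symplectic form on $S^2$. We study the magnetic flow at speed $\varepsilon$, that is, at energy $\varepsilon^2/2$. The best previous results are the following; see [ABM] for a recent overview.

- Benedetti [B1] proved that every low speed carries either two or infinitely many periodic orbits. By Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu [C2], this holds on every level of contact type.
- Benedetti [B2] found systems with exactly two periodic orbits at an arbitrarily low speed, but the system changes with the speed. He asked whether a *fixed* system has infinitely many at every sufficiently low speed.
- Asselle and Benedetti [AB2] proved this for systems that are not "resonant at zero speed". They left open whether resonant systems have infinitely many periodic orbits "at every low speed or at least for a sequence of speeds converging to zero". They obtained the second statement under rotational symmetry.

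We settle both questions.

**Theorem A.** For every $(g,\sigma)$ there is $\varepsilon_*>0$ such that the speeds carrying infinitely many periodic orbits are dense in $(0,\varepsilon_*)$.

**Theorem B.** Let $\sigma$ be the round area form. There are a $C^\infty$ metric $g$, arbitrarily $C^1$-close to the round one, and speeds $\varepsilon_n\searrow0$ such that the magnetic flow has exactly two periodic orbits at each speed $\varepsilon_n$. On these levels it is smoothly conjugate, up to time change, to the Reeb flow of an irrational ellipsoid modulo $\pm1$.

Thus Benedetti's question has a negative answer, and Theorem A cannot be extended to all low speeds.

The construction combines Radon transforms with Nash–Moser iteration, as Guillemin [Gu] and Asselle–Benedetti–Berti [ABB] did for a single Zoll level. It also uses Zehnder's approximate inverses [Ze] and Nash's idea of exploiting the quadratic effect of a fast oscillation [N]. We freely use tame estimates for products and compositions [H] and the semiclassical calculus [Zw].

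We write $\langle D\rangle=(1-\Delta)^{1/2}$ and $\|y\|_s=\|\langle D\rangle^sy\|_{L^2}$. *Frequency* refers to the spectrum of $\langle D\rangle$, and $S_T$ projects onto frequencies at most $T$.

## 2. Averaging, and proof of Theorem A

By rescaling and Moser's theorem, assume that $\sigma$ is the area form of the round metric $g_0$. Let $\jmath$ be rotation by $\pi/2$, and let $E$ be the bundle of trace-free symmetric endomorphisms of $TS^2$. Every metric has the form
$$g_u=g_0(A\cdot,A\cdot),\qquad A=\sqrt L\,e^u,$$
where $L>0$ and $u$ is a section of $E$. Its area form is $L\sigma$.

Let $\pi:M\to S^2$ be the round unit tangent bundle, $V$ the generator of fibre rotation, and $\psi$ the connection form, so $d\psi=-\pi^*\sigma$. The map $v\mapsto\varepsilon A^{-1}v$ identifies the flow at a low speed $\varepsilon$, up to time change, with the Reeb flow of
$$\tau_{u,\varepsilon}=\psi+\varepsilon\alpha_u,\qquad \alpha_u=g_0(Av,d\pi\,\cdot).$$

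An expression has *weight at most $w$* if it is a finite sum of terms $f(x,v,u)\nabla^{i_1}u\cdots\nabla^{i_l}u$ with $f$ smooth and $i_1+\dots+i_l\le w$. We need the guiding-centre normal form (compare [AB1]) to all orders.

**Lemma 1.** There is a formal series $h=\sum\varepsilon^{2j}h_j(u)$ of functions on $S^2$, with $h_0=L/2$ and $h_j$ of weight at most $2j$, such that to any prescribed order in $\varepsilon$
$$\Theta_\varepsilon^*\tau_{u,\varepsilon}=\frac{\psi}{1-\varepsilon^2h}.$$
The diffeomorphisms $\Theta_\varepsilon$ depend smoothly on $(\varepsilon,u)$, with $\Theta_0=\mathrm{id}$ and $\pi\Theta_\varepsilon=\exp_x(-\varepsilon\jmath Av+O(\varepsilon^2))$.

*Proof.* Say that a 1-form or vector field has *type $m$* if its vertical part has weight at most $m-2$ and its horizontal part has weight at most $m-1$. Negative weight means zero, so $\alpha_u$ has type 1. By Cartan's formula, a Lie derivative of type $m$ sends $\psi$ to type $m$, and type $l$ to type $l+m$.

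Suppose that the orders below $m$ are normalized and that $\gamma$, of type $m$, is the coefficient of $\varepsilon^m$. Let $f_m$ be the fibre mean of $\gamma(V)$. Solve $VS=f_m-\gamma(V)$ with $S$ of mean zero, and define the horizontal field $Z'$ by $\iota_{Z'}d\psi=f_m\psi-\gamma-dS$. Then $Z_m=SV+Z'$ has type $m$. Its time-$\varepsilon^m$ map replaces $\gamma$ by $f_m\psi$ and preserves the types of the higher coefficients.

Terms of order $m$ have parity $(-1)^m$ under $v\mapsto-v$, so $f_m=0$ for odd $m$. Finally $\pi_*Z_1=-\jmath Av$, and $f_2$ is the mean of $\frac12d\alpha_u(Z_1,V)=\frac12\det A=L/2$. ∎

The volume $\int\tau\wedge d\tau$ depends only on $\varepsilon$ and the area of $g_u$. Hence
$$\int_{S^2}(1-\varepsilon^2h)^{-2}\sigma\quad\text{is independent of }u.\tag{1}$$

**Proof of Theorem A.** If $L$ is constant, then $h_1$ is an affine function of the Gaussian curvature with nonzero slope [AB1, Theorem 1.1]. If the curvature is also constant, all orbits are closed. In every other case Lemma 1 brings $\tau_{u,\varepsilon}$, up to a constant factor, to the form
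$$(1+\varepsilon^lq)\psi+O(\varepsilon^{l+1}),$$
where $l\in\{2,4\}$ and $q$ is a nonconstant function on $S^2$.

We use Ginzburg's function [Gi]. From $m\in M$, follow the Reeb orbit until it first returns to the small geodesic disc through $m$ orthogonal to $V$. Close it up by a geodesic segment $\delta m$, and let $\mathcal S_\varepsilon(m)$ be the integral of the contact form over this loop. Only the segment contributes to the derivative, so $d\mathcal S_\varepsilon=\pm\iota_{\delta m}d\psi+o(|\delta m|)$. Critical values of $\mathcal S_\varepsilon$ are therefore periods of simple closed orbits.

We have $\mathcal S_\varepsilon=2\pi(1+\varepsilon^lq_\varepsilon)$, with $q_\varepsilon$ smooth in $\varepsilon$ and $q_0=q$. For $m$ near the maximum set of $q$ and $m'$ near its minimum set,
$$\partial_\varepsilon\log\frac{\mathcal S_\varepsilon(m)}{\mathcal S_\varepsilon(m')}=l\varepsilon^{l-1}\big(q(m)-q(m')+O(\varepsilon)\big)>0.$$
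So $\max\mathcal S_\varepsilon/\min\mathcal S_\varepsilon$ is continuous and strictly increasing for small $\varepsilon$. It is thus rational and greater than 1 on a dense set of speeds.

If a contact form on a closed 3-manifold has exactly two simple orbits, the ratio of their periods is irrational [C1, Theorems 1.2 and 1.5]. By the dichotomy of [B1], the speeds in our dense set carry infinitely many orbits. ∎

## 3. The resonant normal form

Let $z$ be the height and $\theta$ the longitude. From now on $L=1+bz$, with $b>0$ small. Let $P$ be the average over rotations. *Invariant* means rotation invariant, and *affine* means affine in $z$.

The lift $W$ of $\partial_\theta$ to $M$ satisfies $\psi(W)=z$ and generates a torus action together with $V$. The Reeb field of $\psi/H(z)$ is $X_H=(H-zH')V+H'W$. In particular $\psi_\beta=\psi/(1+\beta z)$ has Reeb field $V+\beta W$. This is the ellipsoid flow, which has exactly two periodic orbits when $\beta$ is irrational.

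Let $\Pi_\beta\gamma$ be the torus average of $\gamma(V+\beta W)$. We only use $\beta=-\sqrt2/q$ with $q\ge2$ an integer. If $\Pi_\beta\gamma=0$, there is a vector field $X$ with
$$\mathcal L_X\psi_\beta=\gamma,\qquad\|X\|_s\le C_s|\beta|^{-1}\|\gamma\|_{s+2}.\tag{2}$$
Indeed, $|l+\beta m|\ge1/(4q|m|)$ for integers $l$ and $m\neq0$. So Fourier series solve $(V+\beta W)S=\gamma(V+\beta W)$. Then set $\psi_\beta(X)=S$ and $\iota_Xd\psi_\beta=\gamma-dS$.

Hamiltonian isotopies of $S^2$ lift to $\psi$-preserving ones, and the Poisson bracket with $h_0$ is $\pm\frac b2\partial_\theta$. A second Lie series therefore turns $h$ into $h_0+\Psi$, where $\Psi=\sum_{j\ge1}\varepsilon^{2j}\Psi_j(u)$ is invariant. For each $k$ we get a smooth family $\Theta_\varepsilon$ with
$$\Theta_\varepsilon^*\tau_{u,\varepsilon}=\psi/H_\varepsilon+O(\varepsilon^{2k+3}),\qquad H_\varepsilon=1-\varepsilon^2h_0-\sum_{j=1}^k\varepsilon^{2j+2}\Psi_j.\tag{3}$$
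The difference $\Psi_j-Ph_j$ is built from the $h_i$ with $1\le i<j$, with indices summing to $j$, by Poisson brackets and the operators $P$ and $\partial_\theta^{-1}(1-P)$.

For a series $r=\sum_{j\geq1}\varepsilon^{2j}r_j$ put
$$\mathcal Z(r)=\sum_{m\ge1}\frac1{m!}\Big(-\frac2b\partial_z\Big)^{m-1}P(r^m).$$
Taylor-expand the identity $\int\varphi(h)\sigma=\int\varphi(h_0+\Psi)\sigma$, with $\varphi'$ supported in the interior of the range of $h_0$, and integrate by parts. This gives
$$\mathcal Z(h-h_0)=\mathcal Z(\Psi).\tag{4}$$
On invariant series, $\mathcal Z$ and its derivative are triangular with identity diagonal, hence invertible.

### Circle transforms

A *circle transform* with data $\varepsilon$, $\zeta(x,v)\in T_xS^2$ and $\omega(x,v)\in E_x^*$ is the operator
$$R\eta(x)=\frac1{2\pi}\int_{\pi^{-1}(x)}\omega(x,v)\,\eta\big(\exp_x\varepsilon\zeta(x,v)\big)\,dv.$$
Here $\eta$ is a section of $E$, and parallel transport back to $x$ is understood.

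Let a dot denote the derivative in $u$ in the direction $\eta$. For $\Theta$ near the identity, the fibre mean of $\varepsilon^{-2}(\Theta^*\dot\tau)(X)$ is a circle transform of $\eta$. If $\Theta=\Theta_\varepsilon$ and $X=V+O(\varepsilon^2)$, its data are smooth up to $\varepsilon=0$, where they equal
$$\zeta_u=-\jmath Av,\qquad\omega_u\eta=L\,g_0(A^{-1}\dot Av,v)=\tfrac L2\,\dot g_u(A^{-1}v,A^{-1}v).$$
Thus $\omega_u$ never vanishes and is a trace-free quadratic form in $v$.

Let $\lambda_u(x,\xi)=\max_v\xi(\zeta_u)=|A\jmath\xi|$, and let $\ell_u(x,\xi)$ be the value of $\omega_u$ at the maximizer. In a chart, such a family of transforms has symbol $\hat R(\varepsilon,x,\varepsilon\xi)$ with $\hat R$ smooth, and
$$\hat R(0,x,\xi)=\frac1{2\pi}\int e^{i\xi(\zeta_u)}\omega_u\,dv=-J_2(\lambda_u)\ell_u=\sum_{j\ge1}m_j\lambda_u^{2j}\ell_u.\tag{5}$$
Here $J_2$ is the Bessel function, so $(-1)^jm_j>0$. The coefficient of $\varepsilon^{2j}$ in the family is therefore a differential operator of order $2j$ with principal symbol $m_j\lambda_u^{2j}\ell_u$.

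**Lemma 2.** The operator $Dh_j(u)$ has this principal symbol. With $\Theta_\varepsilon$ as in (3), let $R_\varepsilon\eta$ be the fibre mean of $\varepsilon^{-2}H_\varepsilon(\Theta_\varepsilon^*\dot\tau)(X_{H_\varepsilon})$. Then
$$PR_\varepsilon=\sum_{j=1}^k\varepsilon^{2j}D\Psi_j(u)+O(\varepsilon^{2k+1}).\tag{6}$$

*Proof.* Write Lemma 1 as $\Theta^*\tau=f\psi$ and differentiate:
$$\Theta^*\dot\tau+\mathcal L_Y(f\psi)=\dot f\psi.$$
The coefficient of $\varepsilon^m$ in $Y$ has order at most $m-1$ in $\eta$. Evaluate on $V$ and take the fibre mean. The middle term gives the mean of $Yf$. Since $f=1+O(\varepsilon^2)$, its coefficient of $\varepsilon^{2j+2}$ has order less than $2j$. This proves the first claim.

For (6), differentiate (3), evaluate on $X_{H_\varepsilon}$, and average over the torus. The Lie derivative term is a derivative along $X_{H_\varepsilon}$, so it has average zero. ∎

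We denote the Taylor coefficients of $R_\varepsilon$ by $R^{(m)}$. Let $a_j(x,u)\cdot\nabla^{2j}u$ be the top-order term of $h_j$, and put
$$\mathcal N_j=\langle D\rangle^{-2j}\Psi_j,\qquad\mathcal D_j(u)\eta=\langle D\rangle^{-2j}\nabla^{2j}\cdot(a_j(x,u)\eta).$$

**Lemma 3.** Let $j\le k$ and $s'\ge k+2$, and let $u$ range over a bounded subset of $H^{s'}$.

(a) The map $\mathcal N_j:H^{s'}\to H^{s'}$ is smooth, with tame estimates without loss in all higher norms. Moreover $\Psi_j-P(a_j\cdot\nabla^{2j}u)$ is bounded in $H^{s'-2j+1/2}$.

(b) If $s\ge3$ and $s+s'\ge2k+5$, then
$$\|(D\mathcal N_j(u)-P\mathcal D_j(u))\eta\|_s\le C_s\big(\|\eta\|_{s-1/2}+\|u\|_s\|\eta\|_{\min(s,s')-1/2}\big).$$

*Proof.* On a surface, $H^{s_1}H^{s_2}\subset H^{s_3}$ when $s_1+s_2>0$, $s_3\le\min(s_1,s_2)$ and $s_3<s_1+s_2-1$. Hence expressions of weight $w\le2k$ lie in $H^{s'-w}$, with a gain of $1/2$ if no factor carries all $w$ derivatives.

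The operators $P$ and $\partial_\theta^{-1}(1-P)$ are bounded on every $H^s$. A bracket of terms with indices $i,i'\ge1$ lies in $H^{s'-2i-1}H^{s'-2i'-1}\subset H^{s'-2(i+i')+1/2}$. Induction gives (a).

In (b), the term with $2j$ derivatives on $\eta$ cancels. For $s\le s'$, the same product rule applies to the remaining terms with one argument in $H^{s-1/2}$. Its tame version gives the estimates in higher norms. ∎

## 4. The inductive scheme

Put $I(x,\xi)=\xi(\partial_\theta)$ and $\mathcal C=\{I=0\}\subset T^*S^2\setminus0$. This is the set of covectors tangent to great circles through the poles. Let $\mathcal C'\subset\mathcal C$ correspond to the great circles containing the meridians $|\theta-\pi/4|\le\pi/8$. Let $\Gamma\subset\mathcal C'$ correspond to the circle containing $\theta=\pi/4$, with one orientation. Every rotation orbit in $\mathcal C$ meets $\Gamma$, including the orbits over the poles.

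Call $u$ *transverse* if the derivative $\partial_\theta\lambda_u$ along the lifted rotation has no zero on $\mathcal C'$. This condition is $C^1$-open.

Given a transverse $u_*$, we fix a small $\delta=\delta(u_*)$ as required in Section 5. A section $u$ and circle transforms $R_1,\dots,R_n$ are *admissible* if
$$\|u-u_*\|_{C^3}<\delta^2,\quad\varepsilon_1<\delta,\quad0<\varepsilon_{i+1}<\varepsilon_i/2,\quad\|(\zeta_i,\omega_i)-(\zeta_{u_*},\omega_{u_*})\|_{C^3}<\delta.$$
In the initial steps $n=0$ and we re-choose $u_*=u$ freely, so admissible simply means transverse.

A **configuration of order $k$ with $n$ levels** consists of $u$ and tuples $(\varepsilon_i,c_i,\beta_i,\Theta_i)$, with $c_i\in(\frac12,2)$, $\beta_i$ as in (2), and $\Theta_i$ a diffeomorphism, such that
$$\Psi_1(u),\dots,\Psi_k(u)\text{ are affine},\qquad\Theta_i^*\tau_{u,\varepsilon_i}=c_i\psi_{\beta_i}\quad(1\le i\le n).\tag{7}$$
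We also require admissibility, where $R_i\eta$ is the fibre mean of $\varepsilon_i^{-2}(\Theta_i^*\dot\tau)(V+\beta_iW)$.

We will solve slightly more general **systems**. The unknown is $U=(\eta,p,Y_1,\dots,Y_n)$, where $\eta$ is a section of $E$, $p$ is a finite-dimensional parameter, and the $Y_i$ are vector fields on $M$. We are given a cutoff $\chi$, diffeomorphisms $\Theta_i^\circ$, and objects depending smoothly on $p$: sections $u^\circ,\rho$, invariant functions $\Xi_j$, and numbers $\varepsilon_i,c_i$. Set
$$u=u^\circ(p)+\chi\eta,\qquad\Theta_i=\Theta_i^\circ\circ\exp Y_i.$$
The equation is $\mathcal F(U)=(F_j,G_i)=0$, where
$$F_j=\langle D\rangle^{-2j}(\Psi_j(u)-\Xi_j),\qquad G_i=\Theta_i^*\tau_{u+\rho,\varepsilon_i}-c_i\psi_{\beta_i}.$$
The *reduced linearization* is
$$\mathbf L(U)=\big(\partial_{(\eta,p)}F_j,\ \varepsilon_i^{-2}\langle D\rangle\Pi_{\beta_i}\partial_{(\eta,p)}G_i\big).$$
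It takes values in tuples of smooth invariant functions. Its $\eta$-part is $(D\mathcal N_j(u),P\langle D\rangle R_i)\chi$, with $R_i$ computed at $u+\rho$. We write $\mathfrak d=(u,\zeta_i,\omega_i)$ for its data.

The *standard system* at a configuration has $\chi=1$ and $\rho=0$, and $p$ varies the $\varepsilon_i$, the $c_i$ and the affine functions $\Xi_j=\mathfrak a_j$. The configuration is **regular** if $\mathbf L(0)$ is onto.

We will find absolute integers $d\geq10$ and $k_0\ge30d$ for which the following hold.

**Proposition I.** For small $b>0$ there is a regular configuration of order 1 without levels, with $\|u\|_{C^1}=O(\sqrt b)$.

**Proposition II.** Let $k\ge2$, and suppose that $n=0$ or $k\ge k_0$. A regular configuration of order $k-1$ can be changed into a regular one of order $k$, keeping the $\beta_i$. The change is arbitrarily small in $C^1$, and also in $H^{k-3d}$ if $k\ge k_0$.

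**Proposition III.** For each $k\ge k_0$ there is $k'>k$ with the following property. A regular configuration of order $k'$ can be changed into a regular one of order $k$ with one more level. The old $\beta_i$ are kept, and the change of $u$ and of the old levels is arbitrarily small in $H^{k-3d}$.

**Proof of Theorem B.** Use I and II to reach order $k_0$ without levels, and fix the resulting section as $u_*$. At stage $n\ge1$ put $k=k_0+n$. Raise the order to $k'$ by II, then add the $n$-th level by III.

We make the changes at stage $n$ smaller than $2^{-n}$ in $C^n$. We also keep each earlier $(\varepsilon_i,c_i)$ in a fixed compact subset of $(0,\infty)^2$, and each earlier $\Theta_i$ in a fixed closed $C^1$-ball of diffeomorphisms. Then everything converges in $C^\infty$.

In the limit, $\Theta_i^*\tau_{u,\varepsilon_i}=c_i\psi_{\beta_i}$ for all $i$, with $\beta_i$ irrational and $0<\varepsilon_{i+1}\le\varepsilon_i/2$. Taking $b$ and all the changes small makes $g_u$ $C^1$-close to $g_0$. ∎

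## 5. The linear problem at high frequency

Localize to frequencies comparable to a large number $\mu$, and call an error *negligible* if it is $O(\mu^{-\infty})$. Let $R_1,\dots,R_n$ be admissible, with $t_i=\varepsilon_i\mu\ge\mu^{1/10}$.

The phase in the symbol of $R_i$ is $C^2$-close to a cosine in $v$, so it has exactly two critical points, both nondegenerate. Stationary phase gives, up to negligible errors,
$$t_i^{1/2}R_i=\Phi_i^++\Phi_i^-.$$
The $\Phi_i^\pm$ are Fourier integral operators with uniformly bounded, nonvanishing symbols of order zero. Their local phases are $x\cdot\xi+\varepsilon_i\varphi_i^\pm$, where $\varphi_i^\pm=\pm\lambda_{u_*}+O(\delta)$ in $C^2$ on $|\xi|=1$. Their canonical transformations therefore satisfy
$$I\circ\kappa_i^\pm-I=\pm\varepsilon_i\big(\partial_\theta\lambda_{u_*}+O(\delta)|\xi|\big).\tag{8}$$
Let $\Sigma\subset S^2$ be the union of the projections of $\Gamma$ and of the $(\kappa_i^+)^{-1}\Gamma$. It consists of $n+1$ closed curves, each $O(\delta)$-close in $C^1$ to the great circle under $\Gamma$.

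**Lemma 4.** Let $\mathcal D_1,\dots,\mathcal D_k$ be classical pseudodifferential operators of order zero with principal symbols $m_j(\lambda_u/|\xi|)^{2j}\ell_u$. Let $\mathcal A=(P\mathcal D_j,P\langle D\rangle R_i)$, with admissible data.

(a) Let $\chi=1$ near $\Sigma$, let $\mu$ be large with $t_n\ge\mu^{1/10}$, and fix $l$. On invariant tuples $y$ with frequencies in $[\mu,2\mu)$ there is a linear map $B_\mu$, with values of frequency at most $C\mu$, such that
$$\|B_\mu y\|_0\le C\|y\|_0,\qquad\|\mathcal A\chi B_\mu y-y\|_0\le C\mu^{-l}\|y\|_0.$$
The constants are uniform in the $\varepsilon_i$. They involve a number of derivatives of the data that depends on $l$, but not on $k$ or $n$. For smooth data, one choice works for all $l$.

(b) Let $R_\varepsilon$ be the family of Lemma 2, taken to order at least $k+1$, and let $\mathcal D_j=\langle D\rangle^{-2j}R^{(2j)}$. Put
$$\tilde R_\varepsilon=\varepsilon^{-2k-2}\Big(R_\varepsilon-\sum_{m\le2k+1}\varepsilon^mR^{(m)}\Big),\qquad\mathcal A_\varepsilon=(\mathcal A,P\tilde R_\varepsilon).$$
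There are operators $B_\varepsilon$ such that, uniformly for small $\varepsilon$ and for all $s\geq0$,
$$\|B_\varepsilon y\|_s\le C_s\|y\|_{s+2k+2},\qquad\|y-\mathcal A_\varepsilon B_\varepsilon y\|_s\le C_s\|y\|_0.$$

*Proof.* (a) Invariant functions are microlocalized on $\mathcal C$, and on them $PG=\overline G$, where $\overline G$ is the average of the conjugates of $G$ by rotations. Choose a microlocal cutoff $Q$ whose symbol is nonnegative, positive on $\Gamma$, and supported in a thin conic neighbourhood of $\Gamma$. Then $\overline Q$ is elliptic near $\mathcal C$.

For the component $y_i$ belonging to the $i$-th level, take
$$\eta=t_i^{1/2}(\Phi_i^+)^{-1}Q\,\overline Q^{\,-1}\langle D\rangle^{-1}y_i.$$
The inverses are microlocal right inverses, and those of averaged operators are chosen invariant. The $\Phi_i^+$-part of $P\langle D\rangle R_i\eta$ equals $y_i$ up to a negligible error.

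For the first $k$ components, consider the matrix $\big(\overline{\mathcal D_jQ\mathcal D_{j'}^*}\big)$. Its symbol is the Gram matrix of the functions $m_j(\lambda_u/|\xi|)^{2j}$ along a rotation orbit, with weight $|\ell_u|^2$ times the symbol of $Q$. By transversality, $\lambda_u$ sweeps out an interval where this weight is positive. So the matrix is elliptic near $\mathcal C$. With microlocal inverse $(\mathcal E_{jj'})$, take $\eta=Q\sum\mathcal D_j^*\mathcal E_{jj'}y_{j'}$.

Add these solutions. Up to powers of $\mu$, every remaining term of $\mathcal A\eta$ has the form $PGPy$. Here $G$ is a Fourier integral operator localized by $Q$, whose canonical transformation $\kappa$ is one of
$$\kappa_i^\pm,\qquad(\kappa_i^+)^{-1},\qquad\kappa_{i'}^-(\kappa_i^+)^{-1},\qquad\kappa_{i'}^+(\kappa_i^+)^{-1}\quad(i'\ne i\text{ in the last case}).$$
Let $\varepsilon'$ be the largest speed involved. By (8) and $\varepsilon_{i+1}<\varepsilon_i/2$, for small $\delta$ the symbol $(I\circ\kappa-I)/\varepsilon'$ is uniformly elliptic of order one on the microsupport of $G$.

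Commutation with $\partial_\theta$ multiplies the amplitude by $i(I\circ\kappa-I)$, up to a term of order zero. Dividing by this factor gives $G=[\partial_\theta,G_1]+G_2$, where $G_2$ has the same form as $G$ and is smaller by a factor $(\varepsilon'\mu)^{-1}\le\mu^{-1/10}$. Since $P[\partial_\theta,G_1]P=0$, iteration shows that $PGP$ is negligible.

The solution is microlocalized over $\{\chi=1\}$ and at frequencies comparable to $\mu$. So inserting $\chi$ and $S_{C\mu}$ changes it negligibly. Accuracy $\mu^{-l}$ needs a number of terms in each expansion that depends only on $l$. This proves (a).

(b) Put $t=\varepsilon\mu$. If $t\ge1$, then $\varepsilon^{-1}\le\mu$. By (6) it then suffices to solve for $PR_\varepsilon$ instead of $P\tilde R_\varepsilon$, at a cost of at most $C\mu^{2k}$. For $t\ge\mu^{1/10}$ we apply (a) with $R_{n+1}=R_\varepsilon$.

For $t\le\mu^{1/10}$, put $\mathcal D_{k+1}=t^{1/2}R_\varepsilon$ if $t\ge1$, and $\mathcal D_{k+1}=\mu^{-2k-2}\tilde R_\varepsilon$ if $t<1$. This operator is bounded in the semiclassical pseudodifferential class in which each derivative costs $\mu^{1/10}$. Apply (5), together with Taylor's formula when $t<1$. The symbol is $-f_t(\lambda_u/\mu)\ell_u+O(\mu^{-1/2})$, where
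$$f_t(r)=t^{1/2}J_2(tr)\quad(t\ge1),\qquad f_t(r)=-t^{-2k-2}\sum_{j>k}m_j(tr)^{2j}\quad(t<1).$$

On a compact interval in $(0,\infty)$, the $L^2$-distance from $f_t$ to the polynomials of degree at most $2k$ is bounded below, uniformly in $t$. For bounded $t$, including $t=0$, this follows from analyticity and compactness. As $t\to\infty$, the Bessel asymptotics show that $f_t\to0$ weakly while its norm stays bounded below.

The enlarged Gram matrix is thus uniformly elliptic, and the construction in (a) applies. Cross terms between $\mathcal D_{k+1}$ and the fixed $R_i$ are negligible, because $\mathcal D_{k+1}$ preserves wavefront sets while $\kappa_i^\pm$ and their inverses move the part of $\mathcal C$ near $\Gamma$ off $\mathcal C$. Summing over large dyadic $\mu$ proves (b). ∎

**Lemma 5.** Consider a system with $\chi=1$, at a smooth admissible point. If the range of $\mathbf L$ is dense in $L^2$, then $\mathbf L$ is onto and has a right inverse that is continuous on $C^\infty$.

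Given $\chi'=1$ near $\Sigma$, this inverse can be chosen with values in $\chi'C^\infty$ plus a finite-dimensional space. If $n=0$, it can be chosen pseudodifferential of order zero, modulo smoothing operators.

*Proof.* Sum Lemma 4(a) over dyadic $\mu$, with $\mathcal D_j=\langle D\rangle^{-2j}R^{(2j)}$. This gives $B$ with values in $\chi'C^\infty$ such that $K=1-\mathbf LB$ is smoothing. If $n=0$, the construction needs no frequency localization and $B$ is pseudodifferential.

Take $T$ large. By density, choose a sufficiently accurate approximate right inverse $B'$ on the finite-dimensional range of $S_T$. Then
$$K'=1-\mathbf L(B+B'S_TK)=(1-S_T)K+(1-\mathbf LB')S_TK\tag{9}$$
is smoothing and has $L^2$-norm below $1/2$. The right inverse is $(B+B'S_TK)(1-K')^{-1}$. ∎

The same proof shows that if infinitely many parameters together give a dense range, then finitely many of them suffice for surjectivity.

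## 6. Two implicit function theorems

**Proposition 6.** There is an absolute integer $d\ge10$ with the following property. Fix $k,n,\chi$ and indices
$$s_-\ge d,\qquad s_0\ge s_-+2d,\qquad s_-+s_0\ge2k+5.$$
Consider a family of systems, each with a number $\Lambda$, such that the following hold on the ball $\|U\|_{s_0+2d}\le1/\Lambda$.

- **(H1)** Admissibility, $c_i\in(\frac12,2)$, and $\chi=1$ near $\Sigma$ hold with uniform margins. The norms $\|u\|_{s_0}$ and $\|\mathfrak d\|_{s_-+d}$, and the $C^2$-norms of $\rho$ and $\Theta_i^{\pm1}$, are uniformly bounded.
- **(H2)** The numbers $\varepsilon_i^{-1}$ and $|\beta_i|^{-1}$ are at most $\Lambda$. So are the $H^{s_0+25d}$-norms of $u^\circ,\rho,\langle D\rangle^{-2j}\Xi_j,\varepsilon_i,c_i,\Theta_i^\circ$ and of their first two $p$-derivatives.
- **(H3)** Put $T=C_1\varepsilon_n(0)^{-2}$, where $C_1$ is a large constant determined by (H1), and read $\varepsilon_n=1$ if $n=0$. There is a linear map $B'$ on the range of $S_T$, with smooth values, such that
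$$\|B'y\|_{s_0+25d}\le\Lambda\|y\|_{s_-},\qquad\|y-\mathbf L(U)B'y\|_{s_-}\le T^{-1}\|y\|_{s_-}.$$

There is $\nu\ge1$, **depending only on $s_0-s_-$**, such that if $\Lambda$ is large and $\|\mathcal F(0)\|_{s_0}\le\Lambda^{-\nu}$, then the ball contains a smooth solution at which $\mathbf L$ is onto.

If $\Lambda$ is fixed, the objects in (H2) and (H3) are bounded in $C^\infty$, and $\mathcal F(0)\to0$, then the solutions can be chosen to tend to zero in $C^\infty$.

*Proof.* **Step 1: a parametrix.** Shrinking the radius to a power of $1/\Lambda$, we may assume that $\varepsilon_n$ is comparable to $\varepsilon_n(0)$.

Let $\mathcal A(\mathfrak d)=(P\mathcal D_j(u),P\langle D\rangle R_i)\chi$. It is made of products, compositions, fibre integrals and fixed operators of order at most one. It is therefore tame with an absolute loss $d'$. In particular, with $\mathfrak d_\mu=S_\mu\mathfrak d$,
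$$\|(\mathcal A(\mathfrak d)-\mathcal A(\mathfrak d_\mu))\eta\|_s\le C_s\big(\|\mathfrak d-\mathfrak d_\mu\|_{d'}\|\eta\|_{s+d'}+\|\mathfrak d\|_{s+d'}\|\eta\|_{d'}\big).\tag{10}$$
For large $d$, (H1) gives $\|\mathfrak d-\mathfrak d_\mu\|_{d'}\le C\mu^{-d'-1}$.

Decompose $y=\sum y_\mu$ dyadically. For $\mu\ge C\varepsilon_n^{-2}$, apply Lemma 4(a) to $\mathfrak d_\mu$ with $l=2d'+2$. By (H1), its constants are uniform if $d$ is large. Put $By=\sum B_\mu y_\mu$, summed over these $\mu$. The frequency bound on $B_\mu$ makes $B$ bounded on every $H^s$ with $s>0$.

The residual $\mathcal A(\mathfrak d_\mu)B_\mu y_\mu-y_\mu$ is $O(\mu^{-l})\|y_\mu\|_0$ in $L^2$ and $O(\mu^{2s+2d'})\|y_\mu\|_0$ in $H^{2s}$. By interpolation it is $O(\mu^{s-1})\|y_\mu\|_0$ in $H^s$. Now add the errors from (10), from Lemma 3(b) with $s'=s_0$, and from the omitted frequencies. For $K=1-\mathbf LB$ and $s\ge s_-$ we obtain
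$$\|Ky\|_s\le C_s\big(\varepsilon_n^{-1}\|y\|_{s-1/2}+\|\mathfrak d\|_{s+d'}\|y\|_{\min(s,s_0)-1/2}\big).\tag{11}$$

**Step 2: a right inverse.** By (H1), $K:H^{s_-}\to H^{s_-+1/2}$ has norm at most $C/\varepsilon_n$. By (H3), the operator $K'$ in (9) then has norm at most $1/2$ on $H^{s_-}$. So $(B+B'S_TK)(1-K')^{-1}$ is a right inverse of $\mathbf L(U)$.

Apply (11) to $y=y_0+K'y$, raising the index by $1/2$ at a time. This gives tame estimates for the inverse in every $H^s$ with $s\ge s_0$. For $s\le s_0+22d$, the constants are at most $C\Lambda^{\nu'}$, where $\nu'$ depends only on the number of steps, hence only on $s_0-s_-$.

**Step 3: the Newton correction.** Use this inverse to choose $(\dot\eta,\dot p)$ such that $F_j+\partial_{(\eta,p)} F_j(\dot\eta,\dot p)=0$ and $\Pi_{\beta_i}\gamma_i=0$, where $\gamma_i=G_i+\partial_{(\eta,p)} G_i(\dot\eta,\dot p)$. Solve $c_i\mathcal L_{X_i}\psi_{\beta_i}=-\gamma_i$ by (2), and choose $\dot Y_i$ with $\dot\Theta_i=d\Theta_i\circ X_i$. For this $\dot U$ we have $\mathcal F+D\mathcal F\dot U=(0,\mathcal L_{X_i}G_i)$.

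Fix $d$ larger than the sum of all the absolute losses, and write $|\cdot|_s=\|\cdot\|_{s_0+sd}$. After replacing $\Lambda$ by a power depending only on $s_0-s_-$, we have on $|U|_2\le1/\Lambda$
$$|\dot U|_1\le\Lambda|\mathcal F|_2,\qquad|\mathcal F+D\mathcal F\dot U|_0\le\Lambda|\mathcal F|_2^2,\qquad|\mathcal F|_s+|\dot U|_s\le\Lambda_s(1+|U|_{s+1}),$$
with $\Lambda_s=\Lambda$ for $s\le21$. Also $D\mathcal F$ and $D^2\mathcal F$ have norm at most $\Lambda$ from $|\cdot|_1$ to $|\cdot|_0$.

**Step 4: iteration.** Let $t_0\ge4\Lambda^3$ and $t_{m+1}=t_m^{3/2}$. Define
$$U_0=0,\qquad U_{m+1}=U_m+S_{t_m^{1/d}}\dot U_m,\qquad e_m=|\mathcal F(U_m)|_0.$$
Then $1+|U_{m+1}|_{s+1}\le2\Lambda_st_m(1+|U_m|_{s+1})$. Hence $|\mathcal F(U_m)|_s+|\dot U_m|_s\le C_st_m^4$, with $C_s=1$ for $s\le21$. Interpolation with $s=20$ gives $|\mathcal F(U_m)|_2\le e_m^{9/10}t_m^{2/5}$. Taylor's formula now yields
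$$e_{m+1}\le\tfrac12t_m^2e_m^{9/5}+\tfrac12C_st_m^{6-s}.\tag{12}$$
Suppose $e_0\le t_0^{-10}$. With $s=21$, induction gives $e_m\le t_m^{-10}$ and $|U_{m+1}-U_m|_2\le t_m^{-7}$. So the iterates stay in the ball and converge to a solution.

With $s$ large, (12) improves $e_m=O(t_m^{-q})$ to $e_m=O(t_m^{-q-2/3})$ for every $q\ge10$. Interpolation then gives convergence in $C^\infty$. For the last assertion take $t_0=|\log e_0|$. All these bounds are then uniform, and $|U|_s=O(1/t_0)$ for every $s$. ∎

For the first few orders we need a version without loss of derivatives.

**Lemma 7.** Let $n=0$, $\chi=1$ and $s'=\max(2k,4)$. Assume that $u^\circ$ is independent of $p$ and that the $\Xi_j$ are affine in $p$. Suppose $\mathbf L(0)$ has a right inverse $B_0$ that is pseudodifferential of order zero modulo smoothing operators.

If $\|\mathcal F(0)\|_{s'}$ is small, there is a smooth solution of $H^{s'}$-size $O(\|\mathcal F(0)\|_{s'})$ at which $\mathbf L$ has dense range. The constants do not depend on $\Xi_j(0)$, and are uniform under $C^\infty$-small changes of $u^\circ$ and $b$.

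*Proof.* By Lemma 3(a), $y\mapsto y-\mathcal F(B_0y)$ contracts a small ball in $H^{s'}$, and $\mathbf LB_0$ stays invertible there. It remains to prove smoothness.

Put $(\eta,p)=B_0y$ and let $s\ge s'+\frac12$. Up to terms bounded in $H^s$ by a function of $\|y\|_{s-1/2}$, the components of the map are
$$\langle D\rangle^{-2j}P(\tilde a_j\cdot\nabla^{2j}\eta),$$
where $\tilde a_j$, the change in the top coefficient, is $C^0$-small. Commuting $\langle D\rangle^{s-2j}$ past $\tilde a_j\nabla^{2j}B_0$ produces only further terms of the lower-order kind. Hence
$$\|y-\mathcal F(B_0y)\|_s\le\tfrac12\|y\|_s+C_s(\|y\|_{s-1/2})$$
on a ball that does not depend on $s$. By induction on $s$, the iterates of $0$ are bounded in every $H^s$. ∎

Put $\nu=\nu(6d+5)$ and $k_0=\lceil30d(\nu+2)\rceil$. For $k\ge k_0$ we always use
$$s_-=k-3d,\qquad s_0=k+3d+5.$$
Then $s_0+25d\le2k$.

## 7. Proof of Proposition I

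The function $\Psi_1=Ph_1$ is smooth in $b$, including at $b=0$. At $b=0$, $u=0$ the construction in Lemma 1 is $SO(3)$-equivariant. So $h_1$ is constant and $Dh_1$ is equivariant.

By Lemma 2, the principal symbol of $Dh_1$ is a nonzero multiple of that of $\operatorname{div}\operatorname{div}$. There are no lower-order terms, because $E_x$ and $T_x^*S^2\otimes E_x$ carry no nonzero $SO(2)$-invariant functional. Applied to the trace-free Hessian of a function $\varphi$, the operator $\operatorname{div}\operatorname{div}$ gives $\frac12\Delta(\Delta+2)\varphi$. This is invertible on invariant functions modulo affine ones, so Lemma 7 applies.

Let $u_0$ be the trace-free part of the restriction of $dx_1^2-dx_2^2$ to $S^2$. It has rotational mode two, so $PDh_1u_0=0$. At $u^\circ=\sqrt b\,u_0$ the error is therefore $O(b)$. We obtain a smooth $u$ with $\Psi_1(u)$ affine and $u=\sqrt b\,u_0+O(b)$ in $H^4$.

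A unit vector $e$ along a meridian satisfies $u_0(e,e)=\frac12(1+z^2)\cos2\theta$. Hence on unit covectors in $\mathcal C'$,
$$\partial_\theta\lambda_u=\sqrt b\,(1+z^2)\sin2\theta+O(b)>0.$$
So $u$ is transverse, and the configuration is regular by Lemmas 7 and 5. ∎

## 8. Proof of Proposition II

By the signs in (5),
$$\mathsf m=\frac1{2b}\sum_{i=1}^{k-1}m_im_{k-i}\ne0.$$
All formal series below are truncated after $\varepsilon^{2k}$.

**Step 1: moving the error away from the poles.** We can write $\Psi_k(u)=\mathfrak a_k+\mathsf m\,w_*'$, with $\mathfrak a_k$ affine, $w_*(\pm1)=0$ and $w_*>0$ on $(-1,1)$. To do so, subtract the mean, divide by $\mathsf m$, integrate, and add a large multiple of $1-z^2$.

The constants and the derivatives of functions in $C_c^\infty(-1,1)$ span a dense subspace of $L^2$. By regularity at order $k-1$ and Lemma 5, there are finitely many $w_l\in C_c^\infty(-1,1)$ such that allowing the variations $\mathsf m\,w_l'$ of $\Xi_k$ makes the order-$k$ linearization onto.

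Choose $\vartheta\in C_c^\infty(-1,1)$ with $0\le\vartheta\le1$, $\vartheta=1$ on $|z|\le1-\varrho$, and $|\vartheta'|\le2/\varrho$. Put
$$w(p)=\vartheta^2\Big(w_*+\sum p_lw_l\Big),\qquad\Xi^\infty(p)=\mathfrak a(p)+\varepsilon^{2k}\mathsf m\,w(p)',$$
where $\mathfrak a=\sum\varepsilon^{2j}\mathfrak a_j$. As $\varrho\to0$ we have $(\vartheta^2w_*)'\to w_*'$ in $L^2$. Thus $\mathcal F(0)\to0$ in $H^{2k}$, while $\mathbf L$ is independent of $\varrho$.

Apply Proposition 6 with $\Lambda$ fixed if $k\ge k_0$, and Lemma 7 otherwise. We obtain a smooth solution, as close to the original data as we wish, at which $\mathbf L$ is onto. There $w$ is $\vartheta^2$ times a positive function. Fix $\varrho$ and recentre the system at this solution.

**Step 2: adding an oscillation.** Each latitude crosses the meridian $\theta=\pi/4$ orthogonally. A short arc around the crossing is therefore transverse to the curves of $\Sigma$, and is not contained in $\Sigma$. So there is a smooth $f_0$, compactly supported in the open sector $|\theta-\pi/4|<\pi/8$ minus $\Sigma$, with $P(f_0^2)>0$ on $\operatorname{supp}\vartheta$.

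Choose $\chi=1$ near $\Sigma$, with $\chi=0$ near $\operatorname{supp}f_0$. By Lemma 5, $\mathbf L$ remains onto if we restrict to $u=u^\circ(p)+\chi\eta$, after including finitely many variations of $u^\circ$ in $p$.

Let $\phi=\theta+qz$, with $q$ large. On $\operatorname{supp}f_0$ the directions $\pm d\phi$ are as close to $\mathcal C'$ as we like. By (8) we can fix $q$ so that
$$\text{no }\kappa_i^\pm\text{ maps }(x,\pm d\phi),\ x\in\operatorname{supp}f_0,\text{ into }\mathcal C.\tag{13}$$
Write $\lambda=\lambda_{u^\circ}(x,d\phi)$, and choose a section $\mathbf e$ over the sector with $\ell_{u^\circ}(x,d\phi)\mathbf e=1$. Set
$$f=f_0\sqrt{w/P(\lambda^{2k}f_0^2)},\qquad\rho_N=N^{-k}f\,\mathbf e\cos N\phi.$$
These are smooth in $(x,p)$. Since the $h_j$ are local and $\chi$ vanishes near $\operatorname{supp}\rho_N$, formula (4) shows that
$$\Delta_N=\mathcal Z(\Psi(u+\rho_N))-\mathcal Z(\Psi(u))$$
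depends on $p$ but not on $\eta$.

*Claim: $\Delta_N\to-\varepsilon^{2k}\mathsf m\,w'$ in $C^\infty$, jointly in $(z,p)$.*

Taylor-expand the left side of (4) in $\rho_N$, to as high an order as needed. Nonzero harmonics of $e^{iN\phi}$ average to $O(N^{-\infty})$ because $\partial_\theta\phi=1$. This removes the linear terms. A non-oscillating term of degree $l\ge2$ in the coefficient of $\varepsilon^{2j}$ is $O(N^{2j-lk})$ in $C^\infty$.

Only $j=k$, $l=2$ survives, with all $2k$ derivatives falling on the phase. Every factor $h_i$ must then contain $\rho_N$, so only the terms $m=1,2$ of $\mathcal Z$ contribute.

The term $m=1$ tends to $P(q_0f^2)$, where $q_0$ is a smooth function independent of $f$. By (1), $\int h_k\sigma$ equals the integral of an expression of weight at most $2k-2$, and the change in that integral tends to zero. So $\int q_0f^2\sigma=0$ for every amplitude $f$ supported in the sector, and $q_0=0$.

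By Lemma 2, the term $m=2$ tends to
$$-\frac1b\,\partial_zP\Big(\frac12\sum_{i=1}^{k-1}m_im_{k-i}\lambda^{2k}f^2\Big)=-\mathsf m\,w'.$$
This proves the claim.

Put $\Xi^N=\mathcal Z^{-1}(\mathcal Z(\mathfrak a)-\Delta_N)$. Then $\Xi^N\to\Xi^\infty$ in $C^\infty$, and
$$\mathcal Z(\Psi(u+\rho_N))-\mathcal Z(\mathfrak a)=\mathcal Z(\Psi(u))-\mathcal Z(\Xi^N).\tag{14}$$
Suppose we solve the system with $\Xi=\Xi^N$ and $\rho=\rho_N$, with $\mathbf L$ onto. Then $u+\rho_N$ satisfies (7) to order $k$, by (14). Differentiating (14) and using the invertibility of $D\mathcal Z$ shows that this configuration is regular.

First solve the system with $\Xi=\Xi^N$ and $\rho=0$. By the last assertion of Proposition 6, it has solutions $U_N\to0$ in $C^\infty$. (For $k<k_0$, use any permitted indices.) If $n=0$, then $\rho$ does not occur in the system and we are done, since $\rho_N\to0$ in $C^{k-1}$.

**Step 3: restoring the levels.** Let $k\ge k_0$ and recentre at $U_N$. Inserting $\rho_N$ changes $G_i$ from zero to $\gamma_i+\gamma_i'$, where $\gamma_i$ is linear in $\rho_N$ and
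$$\|\gamma_i\|_s=O(N^{s-k}),\qquad\|\gamma_i'\|_s=O(N^{s-2k}).$$
By (13), $\Pi_{\beta_i}\gamma_i=\varepsilon_i^2PR_i\rho_N=O(N^{-\infty})$. Use (2) to solve
$$c_i\mathcal L_{X_i}\psi_{\beta_i}=-\gamma_i+(\Pi_{\beta_i}\gamma_i)\psi_{\beta_i},\qquad\|X_i\|_s=O(N^{s+2-k}),$$
and replace $\Theta_i^\circ$ by $\Theta_i^\circ\circ\exp X_i$. The $F_j$ still vanish, and the remaining error in $G_i$ is quadratic up to $O(N^{-\infty})$. Thus
$$\|\mathcal F(0)\|_{s_0}=O(N^{s_0+d-2k})=O(N^{4d+5-k}).$$

Apply Proposition 6 with $\Lambda=N^{30d}$. The estimates on $\rho_N$ and $X_i$ give (H2). On the ball, $u$ converges in $H^{s_0}$, while $\mathfrak d$ and $\partial_p\rho_N$ converge in $H^{s_-+d}=H^{k-2d}$. This gives (H1). It also gives (H3), with $B'$ a right inverse for the limiting system.

Since $k\ge k_0$, the error is below $\Lambda^{-\nu}$ for large $N$. We obtain the required solution. The total change in Steps 2 and 3 tends to zero in $H^{k-3d}$, so admissibility persists. ∎

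## 9. Proof of Proposition III

Take a regular configuration of order $k'\ge k+1$ with $n$ levels, and use (3) to order $k'$. Then $H_\varepsilon$ is affine:
$$H_\varepsilon=c^{-1}(1+\beta z),\qquad c=1+O(\varepsilon^2),\qquad\beta=-\tfrac b2\varepsilon^2+O(\varepsilon^4).$$
There are arbitrarily small $\varepsilon$ for which $\beta=-\sqrt2/q$ with $q$ an integer. For such $\varepsilon$, adjoin $(\varepsilon,c,\beta,\Theta_\varepsilon)$ as an approximate new level, and consider the standard system of order $k$. By (3), $\mathcal F(0)=O(\varepsilon^{2k'+3})$ in $C^\infty$.

Conditions (H1) and (H2) hold for $\Lambda\ge\varepsilon^{-3}$, because the new data converge to $(\zeta_u,\omega_u)$. It remains to prove (H3) with $\Lambda=\varepsilon^{-C}$, where $C$ depends only on $k$.

Let $\mathcal M_\varepsilon$ be the operator $\mathcal A_\varepsilon$ of Lemma 4(b), extended by the variations of the old parameters and by an arbitrary affine function in the last component. By (6), $P\tilde R_0=D\Psi_{k+1}$. Regularity and Lemma 5 therefore give a continuous right inverse $B_*$ of $\mathcal M_0$.

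Put $K_\varepsilon=1-\mathcal A_\varepsilon B_\varepsilon$. Then
$$1-\mathcal M_\varepsilon(B_\varepsilon+B_*K_\varepsilon)=(\mathcal M_0-\mathcal M_\varepsilon)B_*K_\varepsilon.$$
The operators $K_\varepsilon$ are uniformly smoothing, so the right side is $O(\varepsilon)$ from $L^2$ to every $H^s$. Hence $\mathcal M_\varepsilon$ has right inverses that are uniformly bounded from $H^{s+2k+2}$ to $H^s$.

By (6), we can therefore prescribe all the old components of $\mathbf L(0)$, and also $PR_\varepsilon\eta$ modulo affine functions. On frequencies up to $T=C_1\varepsilon^{-2}$, the cost in the norms of (H3) is a power of $\varepsilon^{-1}$ depending only on $k$.

After applying the invertible operator $c^{-1}H_\varepsilon\langle D\rangle^{-1}$, the new component of $\mathbf L(0)$ is
$$PR_\varepsilon\eta-\varepsilon^{-2}\big(\partial_\varepsilon H_\varepsilon+O(\varepsilon^{2k'+2})\big)\dot\varepsilon-\varepsilon^{-2}c^{-1}H_\varepsilon\,\dot c.$$
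The middle term comes from differentiating (3) in $\varepsilon$, as in the proof of (6). The functions
$$H_\varepsilon=1+O(\varepsilon^2),\qquad-\varepsilon^{-1}\partial_\varepsilon H_\varepsilon=1+bz+O(\varepsilon^2)$$
are affine and uniformly independent. So $(\dot\varepsilon,\dot c)$ removes the remaining affine function, up to the stated error.

We obtain a map $B'$ and an exponent $C_k\geq1$, depending only on $k$, such that
$$\|B'y\|_{s_0+25d}\le C\varepsilon^{-C_k}\|y\|_{s_-},$$
$$\|y-\mathbf L(U)B'y\|_{s_-}\le C\varepsilon^{-C_k}\big(\varepsilon^{2k'}+\|U\|_{s_0+2d}\big)\|y\|_{s_-}.$$
The constant $C$ depends on the configuration, but not on $\varepsilon$.

Choose $k'\ge k+1$ with $2k'>\nu(C_k+3)$, and put $\Lambda=\varepsilon^{-C_k-3}$. For small $\varepsilon$, (H3) holds and $\|\mathcal F(0)\|_{s_0}\le\Lambda^{-\nu}$. Proposition 6 gives a regular configuration of order $k$ with $n+1$ levels, and the change tends to zero with $\varepsilon$. This proves Proposition III and completes the proof of Theorem B. ∎
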